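# The price of monotonicity is quadratic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pach and Tóth proved that the monotone crossing number of a graph with crossing number $k$ is at most $2k^2$, and that it can be as large as $\frac76k-6$. We show that the quadratic order is the truth: the largest possible value lies between $k^2/32$ and $k(k+1)/2$. We also construct 3-planar graphs whose monotone drawings need arbitrarily many crossings on some edge. In contrast, we show that the quadratic bound of Bienstock and Dean for drawings with one bend per edge is far from tight: $O(k\log k\log\log k)$ crossings suffice.

## 1. Introduction

A drawing of a graph is *monotone* if every edge meets every vertical line at most once. The *monotone crossing number* $\operatorname{mon-cr}(G)$, introduced by Valtr [13], is the least number of crossings in a monotone drawing of $G$. Let $\operatorname{bend-cr}(G)$ be the least number of crossings in a drawing in which every edge consists of at most two straight segments. This is the 2-polygonal crossing number of Bienstock [3].

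Both parameters lie between the crossing number $\operatorname{cr}(G)$ and the rectilinear crossing number. The rectilinear crossing number is not bounded by any function of $\operatorname{cr}(G)$ [4], but these two parameters are.

### Previous results

To my knowledge, the best previous bounds are the following.

* Pach and Tóth [10] proved $\operatorname{mon-cr}(G)\le 2\operatorname{cr}(G)^2$. They also constructed graphs of arbitrarily large crossing number with $\operatorname{mon-cr}(G)\ge\frac76\operatorname{cr}(G)-6$. This left open whether $\operatorname{mon-cr}(G)=O(\operatorname{cr}(G))$.
* Bienstock and Dean [4] proved $\operatorname{bend-cr}(G)=O(\operatorname{cr}(G)^2)$.
* Shahrokhi, Sýkora, Székely and Vrťo [11] obtained straight-line drawings of $n$-vertex graphs with $O\big((\operatorname{cr}(G)+\sum_v\deg(v)^2)\log n\big)$ crossings. This gives no bound in terms of $\operatorname{cr}(G)$ alone.

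### New results

An *odd pair* in a drawing is a pair of edges that have no common endpoint and cross an odd number of times.

**Theorem 1.** For every positive multiple $k$ of 8 there is a simple graph $G$ with $\operatorname{cr}(G)=k$ such that every monotone drawing of $G$ has at least $k^2/32+k$ odd pairs. In particular, $\operatorname{mon-cr}(G)\ge k^2/32+k$.

**Theorem 2.** Every graph with crossing number $k$ has monotone crossing number at most $k(k+1)/2$.

Applying Theorem 1 to $8\lfloor k/8\rfloor$, we obtain for all $k\ge8$
$$\frac{k^2}{32}\ \le\ \max\{\operatorname{mon-cr}(G):\operatorname{cr}(G)\le k\}\ \le\ \frac{k(k+1)}2 .$$
This settles the order of growth left open in [10].

For the number of crossings per edge, no bound holds at all. A drawing is *$\ell$-planar* if each edge has at most $\ell$ crossings, and a graph is $\ell$-planar if it has such a drawing.

**Theorem 3.** For every $\ell\ge1$ there is a 3-planar graph such that every monotone drawing of it has an edge with at least $\ell$ crossings. On the other hand, every 1-planar graph has a monotone 1-planar drawing.

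Our last result shows that one bend per edge is much cheaper than monotonicity. Let $\sigma(m)$ be the least number such that every connected simple graph $Q$ with at most $m$ edges has a spanning tree $T$ with
$$\sum_{uv\in E(Q)}\operatorname{dist}_T(u,v)\le\sigma(m)\,|E(Q)| .$$
Abraham and Neiman [1] proved that $\sigma(m)=O(\log m\log\log m)$.

**Theorem 4.** If $\operatorname{cr}(G)=k\ge1$, then
$$\operatorname{bend-cr}(G)\le 9k+32k\,\sigma(4k)=O(k\log k\log\log k).$$

A recent preprint of Hajiaghayi [8] gives $\sigma(m)=O(\log m)$, which improves this bound to $O(k\log k)$. Nothing else here depends on that preprint.

### Method and credit

Our lower bounds adapt an idea of Angelini et al. [2, Theorems 1 and 2] for upward drawings of directed graphs. From large bundles of paths of length two, they extract a subgraph without crossings. They then trap a vertex inside a cycle, while upwardness forces its neighbours to lie beyond that cycle. They also use crossing parity to separate vertices by cycles.

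Their graphs are planar, so their obstruction comes entirely from the prescribed orientation. We build a trap that works for every orientation. It encloses all but one vertex of a wheel in cycles, although the leftmost and rightmost vertices cannot be enclosed. The only escape is for two large families of edges to cross each other. Heavily weighted edges and extreme vertices also appear in the construction of Pach and Tóth [10].

Theorem 2 refines their approach of redrawing the crossed edges inside monotone faces. Theorem 4 combines low-stretch spanning trees with a geometric lemma (Lemma 8). That lemma is related to a result of Di Giacomo et al. [7]: a simple drawing whose uncrossed edges form a connected spanning subgraph can be redrawn with the same crossing pairs and three bends per edge.

## 2. Conventions and tools

Graphs are finite and simple unless stated otherwise. In a drawing, edges are simple arcs that pass through no vertex. Two edges have finitely many common interior points, all of them proper crossings, and no three edges cross at one point. As usual, the vertices of a monotone drawing have distinct $x$-coordinates.

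The *planarization* of a drawing is the plane multigraph obtained by making every crossing a vertex, called a *crossing vertex*.

Besides [1], we use two classical results.

**Hanani–Tutte theorem [5, 12].** Every drawing of a nonplanar graph has an odd pair.

**$st$-drawings [9, 6].** Every 2-connected plane graph, with any face chosen as the outer face, has a crossing-free monotone drawing with the same faces in which each bounded face is bounded by two $x$-monotone paths.

Let $C$ be a cycle in a drawn graph; its curve may cross itself. A vertex not on $C$ is *inside* $C$ if the winding number of $C$ around it is odd, and *outside* $C$ otherwise. The following two facts are immediate.

**(P)** Let $R$ be a path that is vertex-disjoint from $C$. The ends of $R$ are on different sides of $C$ if and only if the number of odd pairs consisting of an edge of $R$ and an edge of $C$ is odd.

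**(E)** In a monotone drawing, a vertex that lies to the left of all vertices of $C$, or to the right of all of them, is outside $C$.

## 3. The lower bounds

### 3.1 Dumbbells

Take a wheel with hub $h$ and rim cycle $w_0w_1\dots w_Nw_0$, and a disjoint copy with hub $h'$ and rim $w'_0w'_1\dots w'_Nw'_0$. Add the edge $w_0w'_0$, called the *bar*. The resulting graph is the *frame*.

Choose nonempty sets $X,Y,Z\subseteq\{2,\dots,N-1\}$ with $\max X<\min Y$ and $\max Y<\min Z$. Choose also a set $\Gamma$ of pairs $(a,b)$ with $1\le a<b\le N$ such that:

* **(D1)** for every $i\in\{2,\dots,N-1\}$ there is $(a,b)\in\Gamma$ with $a<i<b$;
* **(D2)** for every $(a,b)\in\Gamma$ there is $j\in Y$ with $a<j<b$.

Add the following *light edges* to the frame:

| Name | Edges | Range |
|---|---|---|
| guards | $w_aw_b$ and $w'_aw'_b$ | $(a,b)\in\Gamma$ |
| left ties | $w_0w_i$ and $w'_0w'_i$ | $i\in X$ |
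| rungs | $w_jw'_j$ | $j\in Y$ |
| right ties | $w_0w_i$ and $w'_0w'_i$ | $i\in Z$ |

The names "left" and "right" refer only to the indices, not to a drawing.

The *dumbbell* $G(t)$ is obtained by replacing each frame edge with a *bundle* of $t$ internally disjoint paths of length two. The light edges are unchanged.

We call $G(1)$ the *core*. In the core, let $F$ be the subdivided frame, and let $A$ and $A'$ be the two subdivided wheels. The subdivision vertices are called *midpoints*. A drawing of the core is *clean* if no odd pair contains an edge of $F$.

**The standard drawing.** Embed the frame in the sphere so that one face has the boundary walk
$$w_0,w_1,\dots,w_N,w_0,\ w'_0,w'_N,\dots,w'_1,w'_0 .$$
View this face as a convex polygon with these corners, and draw the light edges as its chords. Left ties use the copies of $w_0,w'_0$ next to $w_1,w'_1$. Right ties use the copies next to $w_N,w'_N$. Since $X$, $Y$, $Z$ occur in this order, every crossing involves a guard. The frame edges are uncrossed, so they can be replaced by bundles without creating crossings.

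### 3.2 Clean drawings

**Lemma 5.** In a clean drawing of the core, let $g=w_aw_b$ be a guard. Let $e$ be a tie or a rung with an end $w_c$, where $a<c<b$. Then $\{g,e\}$ is an odd pair. The same holds in the other wheel.

*Proof.* The graph $F+g+e$ contains a subdivision of $K_5$ with branch vertices $h,w_0,w_a,w_c,w_b$. It consists of four spokes, the four rim arcs between $w_0,w_a,w_c,w_b$, the edge $g$, and a path from $w_c$ to $w_0$. If $e$ is a tie, this path is $e$ itself. If $e$ is a rung, it is $e$ followed by a path in $A'$ to $w'_0$ and then the subdivided bar.

By the Hanani–Tutte theorem, the drawing of $F+g+e$ has an odd pair. As the drawing is clean, this pair is $\{g,e\}$. ∎

**Lemma 6 (the trap).** In every clean monotone drawing of the core, one of the two wheels has the following property: each rung forms an odd pair with all left ties of that wheel, or with all right ties of that wheel.

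*Proof.* Let $\lambda$ be the leftmost vertex of the core. The two wheels are disjoint, so by symmetry we may assume that $\lambda\notin V(A)$. Let $A^+$ consist of $A$ together with its guards and ties.

For every cycle $C$ of $A^+$ the following hold.

**(a)** Vertices in the same component of $F-V(C)$ are on the same side of $C$. This follows from (P) and cleanness.

**(b)** All vertices of $A'$ are outside $C$. Indeed, $\lambda$ is outside $C$ by (E). The graph $F-V(A)$ is connected and contains both $\lambda$ and $A'$, so (a) applies.

Suppose that $A$ does not have the stated property. Then some rung $f=w_jw'_j$ crosses some left tie of $A$ an even number of times, and also crosses some right tie of $A$ an even number of times. We prove:

$(*)$ *Every vertex of $A$ other than $w_0$ is inside some cycle of $A^+$ that does not contain it.*

*Step 1: vertices trapped by guards.* Let $g=w_aw_b$ be a guard. Let $C$ consist of $g$ and the rim path from $w_b$ through $w_0$ to $w_a$.

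By (D2) there is a rung $w_cw'_c$ with $a<c<b$. It is vertex-disjoint from $C$. It forms an odd pair with $g$ by Lemma 5, and with no other edge of $C$ by cleanness. Hence $w_c$ is inside $C$, by (b) and (P).

The graph $A-V(C)$ consists of the hub, all spoke midpoints, and the open rim arc from $w_a$ to $w_b$ through $w_c$. It is connected, so by (a) all its vertices are inside $C$.

Now let $g$ range over all guards of $A$. By (D1), this proves $(*)$ for the hub, the spoke midpoints, the vertices $w_2,\dots,w_{N-1}$, and the rim midpoints adjacent to them. Four vertices remain: $w_1$, $w_N$, and the midpoints of $w_0w_1$ and $w_Nw_0$.

*Step 2: vertices trapped by ties.* Let $e=w_0w_i$ be a left tie that $f$ crosses an even number of times. Note that $i<j$. Let $C$ consist of $e$ and the two subdivided spokes from $h$ to $w_0$ and to $w_i$.

The rung $f$ is vertex-disjoint from $C$ and forms no odd pair with an edge of $C$. So $w_j$ is outside $C$, by (b) and (P).

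By (D1) there is a guard $g=w_aw_b$ with $1\le a<i<b\le N$. A rim path avoiding $C$ joins $w_b$ to $w_j$, so $w_b$ is outside $C$. The guard $g$ is vertex-disjoint from $C$. It forms an odd pair with $e$ by Lemma 5, and with no other edge of $C$. Hence $w_a$ is inside $C$.

By (a), all vertices of the open rim arc from $w_0$ to $w_i$ through $w_a$ are inside $C$. They include $w_1$ and the midpoint of $w_0w_1$.

The same argument with the rim reversed, applied to a right tie that $f$ crosses an even number of times, handles $w_N$ and the midpoint of $w_Nw_0$. This proves $(*)$.

The leftmost and the rightmost vertex of $A$ are distinct, so one of them, say $p$, is not $w_0$. By (E), $p$ is outside every cycle of $A^+$ that does not contain it. This contradicts $(*)$. ∎

### 3.3 Proof of Theorem 1

Write $k=8r$, and put $M=2r^2+8r=k^2/32+k$. Take $N=4r+2$, $\Gamma=\{(1,N)\}$, and
$$X=\{2,\dots,r+1\},\qquad Y=\{r+2,\dots,3r+1\},\qquad Z=\{3r+2,\dots,4r+1\}.$$
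Conditions (D1) and (D2) hold. Let $G=G(2M)$.

In the standard drawing, each of the two guards crosses the $2r$ ties of its wheel and the $2r$ rungs. There are no other crossings, so $\operatorname{cr}(G)\le8r$.

Consider any drawing of $G$ with fewer than $M$ odd pairs. Fewer than $2M$ edges belong to odd pairs. So every bundle has a path neither of whose edges belongs to an odd pair. Keep one such path from each bundle and delete the others. The result is a clean drawing of the core.

By Lemma 5, this drawing has $8r$ odd pairs that involve a guard. Since $8r<M$, this applies to a crossing-minimal drawing of $G$. Hence $\operatorname{cr}(G)=8r$.

If the drawing is also monotone, then by Lemma 6 each of the $2r$ rungs forms an odd pair with at least $r$ ties. These $2r^2$ pairs involve no guard. In total there are at least $8r+2r^2=M$ odd pairs, a contradiction. So every monotone drawing of $G$ has at least $M$ odd pairs. ∎

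### 3.4 Proof of the first part of Theorem 3

Put $m=2\ell$ and $N=3m+2$. Take
$$X=\{2\},\quad Y=\{3,6,\dots,3m\},\quad Z=\{3m+1\},\quad \Gamma=\{(3s-2,\,3s+2):1\le s\le m\}.$$
Conditions (D1) and (D2) hold.

In the standard drawing, the $s$-th guard of a wheel has exactly three crossings:

* one with the previous guard, or with the left tie if $s=1$;
* one with the rung of index $3s$;
* one with the next guard, or with the right tie if $s=m$.

Each rung has two crossings and each tie has one. So $G(t)$ is 3-planar for every $t$.

Let $\beta$ be the number of bundles and $q$ the number of light edges, and fix $t>(\beta+q)\ell$. Suppose that $G(t)$ has a monotone drawing in which every edge has fewer than $\ell$ crossings. Keep one path from each bundle, chosen uniformly and independently at random.

There are at most $q\ell$ crossings between a light edge and a bundle edge, and each survives with probability $1/t$. There are at most $\beta t\ell$ crossings between edges of different bundles, and each survives with probability $1/t^2$. The expected number of surviving crossings of these two kinds is at most $(q+\beta)\ell/t<1$. So for some choice none survives.

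The two edges kept from one bundle are adjacent and cannot form an odd pair. We therefore have a clean monotone drawing of the core. By Lemma 6, there is a wheel such that each of the $2\ell$ rungs crosses one of its two ties. One of these ties has at least $\ell$ crossings, a contradiction. ∎

## 4. The monotone upper bound

In a given drawing, call two edges *equivalent* if they are the first and last terms of a sequence of edges in which consecutive edges cross.

**Lemma 7.** For every drawing of $G$ there is a monotone drawing of $G$ in which only edges equivalent in the given drawing cross, and any two edges cross at most once.

*Proof.* Components can be treated separately, and planar graphs have crossing-free straight-line drawings. So assume that $G$ is connected and that the drawing has a crossing.

For each equivalence class $K$ with at least two edges, do the following in the planarization. The crossing vertices on the edges of $K$ induce a connected subgraph. Contract it to one vertex $x_K$, and remove loops and parallel copies. The neighbours $v_1,\dots,v_d$ of $x_K$, listed in rotation order, are exactly the ends of the edges of $K$, and $d\ge3$. For each $i$ modulo $d$, join $v_i$ to $v_{i+1}$ by a new path of length two running close to $v_ix_Kv_{i+1}$. Then delete $x_K$.

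The result is a connected simple plane graph $H$ that contains all vertices and all uncrossed edges of $G$. For each class $K$ as above, $H$ has a face $\Phi_K$ bounded by a cycle through all ends of edges of $K$. These cycles are pairwise edge-disjoint.

While $H$ has a cut vertex $v$, choose edges $vu$ and $vw$ that are consecutive at $v$ and lie in different blocks, and add $uw$ in the face at this corner. That face is not one of the $\Phi_K$, because the two edges at a corner of $\Phi_K$ lie on a common cycle. So we can make $H$ 2-connected while keeping every $\Phi_K$.

Choose an outer face different from all the $\Phi_K$; any face that shares an edge with one of them will do. Take an $st$-drawing of $H$.

Each $\Phi_K$ is now the region between two $x$-monotone paths with common ends. Its closure is therefore the image of a round disc under a homeomorphism that preserves $x$-coordinates. Draw the edges of $K$ as the images of straight chords of this disc. These curves are monotone, and any two of them cross at most once. Finally, delete the auxiliary vertices and edges, and perturb slightly to remove triple crossings. ∎

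*Proof of Theorem 2.* Apply Lemma 7 to a drawing with $k$ crossings. A class with $k_i$ crossings has at most $k_i+1$ edges, because its edges are connected by the crossing relation. So the monotone drawing has at most
$$\sum_i\binom{k_i+1}2\le\binom{k+1}2$$
crossings. ∎

*Proof of the second part of Theorem 3.* In a 1-planar drawing every class has at most two edges. Lemma 7 then gives a monotone 1-planar drawing. ∎

## 5. One bend per edge

We ignore isolated vertices. Each edge has two *half-edges*, one at each end, which are called *mates*.

A *chord model* of $G$ is a cyclic order of all half-edges in which no two vertices interleave. That is, there are no half-edges $a,b,c,d$ in this cyclic order with $a,c$ at one vertex and $b,d$ at another.

Place the half-edges on a circle in this order, and join mates by chords. Two edges *alternate* if their chords cross. The *cost* of the model is the number of alternating pairs.

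### 5.1 From a chord model to a drawing

**Lemma 8.** If $G$ has a chord model of cost $c$, then $\operatorname{bend-cr}(G)\le c$.

*Proof.* Take a model of minimum cost. We first show that edges with a common end do not alternate.

Suppose two such edges alternate, and exchange the positions of their half-edges at the common end. The result is still a chord model. The two diagonals of a quadrilateral have been replaced by two opposite sides, which do not cross. Any third chord crosses these two sides at most as often as it crosses the two diagonals. So the cost decreases, a contradiction.

Cut the cyclic order to a linear order, and process the vertices in the order of their first half-edges. We place the half-edges, in this linear order, along the unit circle $S$ with one point removed. Each vertex is placed outside $S$ and joined to the points of its half-edges by straight segments, called *legs*. We maintain three invariants.

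1. Each leg meets the closed unit disc only in its endpoint.
2. Legs of different vertices are disjoint.
3. If both ends of an edge have been processed, then its chord and its leg at the later end together form one straight segment.

Let $u$ be the next vertex. No half-edge of an earlier vertex $v$ lies between two half-edges of $u$. Otherwise $u$ and $v$ would interleave, because the first half-edge of $v$ precedes all those of $u$. Hence all half-edges of $u$ have to be placed in a single open arc $I$ that contains no point placed so far.

Choose $z\in I$. Choose an open disc $B$ centred at $z$ that avoids all existing legs and satisfies $B\cap S\subseteq I$. Put $u$ at $(1+\varepsilon)z$. Let $J$ be the closed arc of $S$ that is visible from $u$, bounded by the two points of tangency. For small $\varepsilon>0$, both $u$ and $J$ lie in $B$.

Consider a half-edge of $u$ whose mate has already been placed, at a point $q$. Since $q\notin J$, the segment $uq$ meets $S$ in exactly one further point, which lies in the interior of $J$. Place the half-edge there.

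We check that these half-edges appear in the prescribed order. Consider two of them. Their mates are distinct points outside $I$, so exactly one of their two possible orders in $I$ makes their chords disjoint. The model uses this order, because edges at $u$ do not alternate. Our placement also uses it, because the two chords lie on different rays from $u$.

Insert the remaining half-edges of $u$ in the interior of $J$, respecting the prescribed order. Invariant 1 holds by the choice of $J$. Invariant 2 holds because all new legs lie in $B$. Invariant 3 holds by construction.

At the end, draw each edge as the union of its two legs and its chord. By invariant 3 it has at most one bend. By invariants 1 and 2, the only crossings are those between chords, one for each alternating pair. A small perturbation of the vertices and bends removes triple crossings. ∎

### 5.2 From a spanning tree to a chord model

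**Lemma 9.** Let $P$ be the planarization of a drawing of a connected graph $G$ with $k$ crossings, and let $T$ be a spanning tree of $P$. For $s\in E(P)$, let $d_T(s)$ be the number of crossing vertices on the path in $T$ between the ends of $s$, the ends included. Then $G$ has a chord model of cost at most
$$k+2\sum_{s\in E(P)}d_T(s).$$

*Proof.* Draw a parallel copy of each edge of $T$ next to it. The copies form a tree $T'$ that meets $P$ only in vertices. The boundary of a thin neighbourhood of $T'$ is a simple closed curve that meets every edge of $P$ exactly twice, once near each end. This gives a cyclic order of the half-edges of $P$ with two properties.

(i) No two edges of $P$ alternate. Indeed, their parts outside the neighbourhood are disjoint arcs in a disc on the sphere.

(ii) For every vertex $x$ of $P$ and every component of $T-x$, the half-edges at the vertices of that component form a cyclic interval. Indeed, the component is one side of an edge of $T$, and the boundary curve passes along the copy of that edge exactly twice.

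By (ii), no two vertices of $P$ interleave. The half-edges of $G$ are exactly the half-edges of $P$ at the original vertices. Restricting the cyclic order to them therefore gives a chord model of $G$.

To bound its cost, place all half-edges of $P$ on a circle and draw the edges of $P$ as chords. At each crossing vertex $x$, add two further chords, called *connectors*. Each connector joins the two half-edges at $x$ that belong to the same edge of $G$.

Every edge of $G$ is now represented by a path of chords between its two half-edges. Paths of different edges have no common point on the circle. If two edges of $G$ alternate, their paths must meet, so a chord of one crosses a chord of the other. The cost is thus at most the number of crossing pairs of chords. There are three types of pairs.

* Two edges of $P$ never cross, by (i).
* Two connectors can cross only if they belong to the same crossing vertex, because vertices do not interleave. This gives at most $k$ pairs.
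* Consider an edge $s$ of $P$ and a connector at $x$. If $x$ is not on the path in $T$ between the ends of $s$, then both ends lie in one component of $T-x$, and by (ii) the two chords do not cross. So $s$ crosses at most $2d_T(s)$ connectors.

Summing these bounds proves the lemma. ∎

### 5.3 Proof of Theorem 4

The crossing number is additive over components, planar components can be drawn straight without crossings, and $\sigma$ is nondecreasing. So we may assume that $G$ is connected. Let $P$ be the planarization of a drawing with $k$ crossings.

Let $E_\times$ be the set of edges of $P$ incident with a crossing vertex, so that $|E_\times|\le4k$. Let $U$ be the spanning subgraph of $P$ formed by all other edges. Every crossing vertex is isolated in $U$.

Contract each component of $U$ to one vertex, delete loops, and merge parallel edges. This gives a connected simple graph $Q$ with at most $4k$ edges. Each edge of $E_\times$ maps to an edge of $Q$. Each edge of $Q$ has at most four preimages, because one of its ends is a crossing vertex, which has degree four in $P$.

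Choose a spanning tree $T_Q$ of $Q$ with
$$\sum_{uv\in E(Q)}\operatorname{dist}_{T_Q}(u,v)\le4k\,\sigma(4k).$$
Let $T$ consist of a spanning tree of each component of $U$, together with one preimage of each edge of $T_Q$. Then $T$ is a spanning tree of $P$.

If $s\notin E_\times$, the path in $T$ between the ends of $s$ stays in the component of $U$ that contains $s$. So $d_T(s)=0$.

If $s\in E_\times$ maps to $uv\in E(Q)$, this path contracts to the path from $u$ to $v$ in $T_Q$, and distinct crossing vertices remain distinct. So $d_T(s)\le\operatorname{dist}_{T_Q}(u,v)+1$.

Therefore
$$\sum_{s\in E(P)}d_T(s)\le4k+16k\,\sigma(4k).$$
Lemmas 9 and 8 now give $\operatorname{bend-cr}(G)\le9k+32k\,\sigma(4k)$. ∎

In particular, the graphs of Theorem 1 lose their quadratic behaviour when every edge is subdivided once. They then have straight-line, and hence monotone, drawings with a near-linear number of crossings.

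## 6. Remaining questions

We have determined the worst-case monotone crossing number up to a constant factor. Three questions are not settled here.

1. What is the correct constant between $1/32$ and $1/2$?
2. Do 2-planar graphs have monotone drawings with a bounded number of crossings per edge?
3. Is $\operatorname{bend-cr}(G)=O(\operatorname{cr}(G))$?
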